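\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\J{\mathcal{J}}
\def\W{\mathcal{W}}
\def\Rem{\mathcal{R}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\Ga{\Gamma}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\Vol{\operatorname{Vol}}
\def\mchi{\mathrm{m}_{\mathrm{CHI}}}
\def\lmin{\lambda_{\min}}
\def\ip{\,\lrcorner\,}
\let\<\langle
\let\>\rangle

\begin{document}

\title[Pontryagin forms and the spinorial Yamabe problem]
{Pontryagin forms, the chiral mass and the spinorial Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two explicit criteria for the strict Aubin inequality for the first
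Dirac eigenvalue. The first is local. On a closed spin manifold of dimension
at least six, the inequality is strict if, at one point, Clifford
multiplication by $48\pi^2p_1$ has an eigenvalue larger than $|W|^2$. Here
$p_1$ is the first Pontryagin form and $W$ is the Weyl tensor. Harmonic
spinors are allowed, and the same criterion holds along an umbilic boundary
under the chiral bag condition. It covers all non-flat manifolds with a
parallel spinor, the complex and quaternionic hyperbolic manifolds, and a
$C^1$-dense set of metrics. The second criterion is global: we show that the
trace of Raulot's chiral mass operator, integrated over the boundary, is twice
the integral of the $\widehat A$-form. Each criterion yields a minimizing
solution of the spinorial Yamabe equation.
\end{abstract}

\maketitle

\section{Introduction}

The solution of the Yamabe problem rests on a strict inequality. The Yamabe
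invariant of a closed manifold is at most that of the round sphere, and it is
attained whenever it is smaller. Strictness is proved in two ways. Aubin
\cite{Au} showed that, in dimension $n\geq6$, concentrating a test function at
a point lowers the energy by a multiple of $|W|^2$, where $W$ is the Weyl
tensor. Schoen \cite{Sc} treated the other cases with the constant term of the
Green function, whose sign is given by the positive mass theorem. Escobar
\cite{Es} carried both arguments over to manifolds with boundary.

On a compact spin manifold $(M^n,g)$ the same question can be asked for the
Dirac operator $D$. If $\pa M\neq\emptyset$, one imposes the chiral bag
boundary condition. Let $\lambda_1^\pm$ be the smallest positive eigenvalue of
$\pm D$, and put
\[
\lmin^\pm:=\inf_{\tilde g\in[g]}\lambda_1^\pm(\tilde g)\Vol(M,\tilde g)^{\frac1n}.
\]
For closed manifolds this is the B\"ar--Hijazi--Lott invariant \cite{A03}. In
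the presence of a boundary, $\min(\lmin^+,\lmin^-)$ is Raulot's chiral bag
invariant \cite{R09a}. Write $\Lambda$ for its value on the model space:
\[
\Lambda=\frac n2\,\omega_n^{\frac1n}\quad\text{if }\pa M=\emptyset,\qquad
\Lambda=\frac n2\Big(\frac{\omega_n}{2}\Big)^{\frac1n}\quad\text{if }\pa M\neq\emptyset,
\]
where $\omega_n$ is the volume of $\mathbb S^n$. The weak inequality is proved
in \cite{AGHM} and \cite{R09a}. The spinorial Yamabe problem asks when
\begin{equation}\label{strict}
\lmin^\pm<\Lambda .
\end{equation}
By a theorem of Ammann \cite{A09} in the closed case, \eqref{strict} gives a
solution of
\begin{equation}\label{sy}
D\psi=\pm\lmin^\pm\,|\psi|^{\frac2{n-1}}\psi,\qquad
\int_M|\psi|^{\frac{2n}{n-1}}dv=1 .
\end{equation}
Through the Hijazi inequality \cite{Hi,R06}, it also implies the strict
inequality in the Yamabe problem.

Schoen's argument has a spinorial counterpart. Suppose that $D$ is invertible
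and that $g$ is flat near a point. Ammann, Humbert and Morel \cite{AHM} proved
\eqref{strict}, for one of the two signs, if the constant term of the Green
function of $D$ is not zero there. Raulot \cite{R07} proved the same for the
constant term at a boundary point, which he called the chiral mass operator.
On closed manifolds with vanishing $\alpha$-genus, the constant term is
non-zero for generic metrics which are flat on a given ball \cite{ADHH}. It is
hard to decide whether it vanishes for a given metric, and \cite{R07} contains
no example in which the chiral mass operator is non-zero.

The counterpart of Aubin's argument has been less clear. Isobe and Xu
\cite{IX} obtained examples which are not locally conformally flat by
perturbing the sphere, and they noted that the role of the Weyl tensor was
unknown. A preprint of Sire and Xu \cite{SX} announced \eqref{strict} for all
closed manifolds of high dimension which are not locally conformally flat. We
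do not use this statement, and Remark~\ref{rem:sign} shows that concentrating
Killing spinors do not yield it. Wei and Xu \cite{WX} give further examples
and describe the general question as open.

In this paper we show that Pontryagin forms give explicit criteria on both
sides. In the first part, we compute the energy of a Killing spinor
concentrated at a point. The term which replaces Aubin's $-|W|^2$ is the
Hermitian endomorphism
\[
\W=|W|^2-48\pi^2\,p_1\cdot
\]
of the spinor bundle. If $n\geq6$ and $\W$ has a negative eigenvalue at one
point, then \eqref{strict} holds for both signs (Theorem~\ref{thm:local}).
When there is a boundary, the point is taken in an umbilic part of it. No
flatness is assumed and $D$ may have a kernel. In particular, \eqref{sy} is
solvable on all non-flat Calabi--Yau, $G_2$ and $\mathrm{Spin}(7)$ manifolds
of dimension at least six. It is also solvable for a $C^1$-dense set of
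metrics on every closed spin manifold of dimension at least six, including
those on which $D$ is never invertible (Corollary~\ref{cor:examples}).

In the second part, we return to the chiral mass operator $\mchi$. If $n$ is
even, $D$ is invertible, and Raulot's flatness hypothesis holds at every
boundary point, we prove that
\[
\int_{\pa M}\tr\mchi\,ds=2\int_M\widehat A(g)
\]
(Theorem~\ref{thm:mass}). By the Atiyah--Patodi--Singer theorem, the eta
invariant of the boundary can then force $\mchi$ to be non-zero, whatever the
metric is in the interior (Corollary~\ref{cor:eta}).

These are sufficient conditions, and they do not solve the problem in every
conformal class. We obtain nothing when $\W\geq0$ and the formula above is
unavailable or gives zero, nor when the boundary has no umbilic point.

The test spinors and the local formula for $D$ in Section~\ref{sec:local} are
those of \cite{AGHM}. The identity behind Section~\ref{sec:mass} is the
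gravitational axial anomaly of the physics literature \cite{DS}.

\medskip
{\bf Convention:} $M$ is compact, connected and spin, of dimension $n\geq3$.
Clifford multiplication satisfies $X\cdot X\cdot=-|X|^2$. We write
$(\varphi,\psi)=\int_M\Re\<\varphi,\psi\>dv$, $s=\frac{2n}{n+1}$ and
$s'=\frac{2n}{n-1}$. The Euclidean metric is $\xi$, $r=|x|$, and
$|W|^2=\sum W_{ijkl}^2$. Repeated indices are summed.

\section{The Weyl tensor and the first Dirac eigenvalue}\label{sec:local}

\subsection{Definitions and first properties}

If $\pa M=\emptyset$, spinors are sections of the complex spinor bundle
$\Sigma M$. If $\pa M\neq\emptyset$, we need a chirality operator $\Ga$, that
is, a parallel unitary involution which anticommutes with vectors. For $n$
even, we take $\Ga=i^{n/2}e_1\cdots e_n$ on $\Sigma M$. For $n$ odd, we use the
bundle $\Sigma M\oplus\Sigma M$ with
\[
X\cdot(\psi_1,\psi_2)=(X\cdot\psi_1,-X\cdot\psi_2),\qquad
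\Ga(\psi_1,\psi_2)=(\psi_2,\psi_1).
\]
Let $\nu$ be the inner unit normal. The chiral bag condition is
\[
\nu\cdot\Ga\psi=\psi\quad\text{along }\pa M,
\]
and $V_q$ denotes the space of spinors at $q\in\pa M$ which satisfy it.
Conjugation by the involution $\nu\cdot\Ga$ acts on vectors as the reflection
in $T_q\pa M$.

This condition is elliptic, self-adjoint and conformally invariant
\cite{HMR,R09a}. Let $G$ be the inverse of $D$ on the orthogonal complement of
its kernel, extended by zero on the kernel. By elliptic theory \cite{ADN}, $G$
is bounded from $L^t$ to $W^{1,t}$ for $1<t<\infty$. In particular it is
bounded from $L^s$ to $L^{s'}$.

Changing the signs of both Clifford multiplication and $\Ga$ preserves the
boundary condition and turns $D$ into $-D$. We therefore give the proofs for
$\lmin^+$ only.

We recall the variational characterization of $\lmin^+$ from \cite{A03,R09a}.
For $\tilde g=u^2g$, conformal covariance and the spectral theorem give
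\[
\lambda_1^+(\tilde g)=\inf\frac{\int_Mu^{-1}|D\psi|^2dv}{(D\psi,\psi)} ,
\]
where $\psi$ satisfies the boundary condition and $(D\psi,\psi)>0$. By
H\"older's inequality, the infimum over $u$ of $\|u\|_n\int u^{-1}|D\psi|^2$ is
$\|D\psi\|_s^2$. Hence
\begin{equation}\label{var}
\lmin^+=\inf\J,\qquad \J(\psi):=\frac{\|D\psi\|_s^2}{(D\psi,\psi)} .
\end{equation}

The next statement is Ammann's theorem \cite{A09} when $\pa M=\emptyset$. For
the boundary problem, see \cite{R09b,Tr}. We include a proof because we allow
a boundary and a kernel at the same time.

\begin{proposition}\label{prop:exist}
If $\lmin^\pm<\Lambda$, then \eqref{sy}, with the same sign, has a solution of
class $C^{1,\alpha}$. This solution satisfies the boundary condition and
attains the infimum in the variational characterization of $\lmin^\pm$.
\end{proposition}

{\it Proof:}
We first claim that, if $\psi_j\rightharpoonup0$ in $W^{1,s}$ and the $\psi_j$
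satisfy the boundary condition, then
\begin{equation}\label{null}
\limsup\,(D\psi_j,\psi_j)\leq\Lambda^{-1}\limsup\|D\psi_j\|_s^2 .
\end{equation}
On the round sphere $\lmin^\pm=\frac n2\omega_n^{1/n}$, by the Hijazi
inequality \cite{Hi}. Thus compactly supported spinors on $\R^n$ satisfy
$|(D\psi,\psi)|\leq\frac2n\omega_n^{-1/n}\|D\psi\|_s^2$. A spinor on $\R^n_+$
which satisfies the boundary condition extends to $\R^n$ by
$\psi(\bar x)=\nu\cdot\Ga\psi(x)$, where $\bar x$ is the mirror image of $x$.
This extension commutes with $D$, so the same inequality holds on $\R^n_+$
with an extra factor $2^{1/n}$. In both cases
$\|\nabla\psi\|_s\leq C\|D\psi\|_s$ by the Calder\'on--Zygmund inequality.

Let $\delta>0$. Freezing the coefficients in sufficiently small normal or
Fermi charts, we get
\[
(D\psi,\psi)\leq(\Lambda^{-1}+\delta)\|D\psi\|_s^2+C_\delta\|\psi\|_s^2
\]
for $\psi$ supported in one chart. Choose cut-off functions $\eta_a$ supported
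in such charts, with $\sum\eta_a^2=1$. Then
$(D\psi,\psi)=\sum(D(\eta_a\psi),\eta_a\psi)$. Since $s<2$, we also have
$\sum\|\eta_aD\psi\|_s^2\leq\|D\psi\|_s^2$. As $\psi_j\to0$ in $L^s$,
\eqref{null} follows.

Put $\lambda=\lmin^+$. By \eqref{var}, $\lambda^{-1}$ is the supremum of
$(G\phi,\phi)$ on the unit sphere of $\{\phi\in L^s:\phi\perp\ker D\}$.
Ekeland's principle gives a maximizing sequence $\phi_j\rightharpoonup\phi$ and
elements $k_j\in\ker D$ such that
\[
|\phi_j|^{s-2}\phi_j-\lambda G\phi_j-k_j\longrightarrow0\quad\text{in }L^{s'}.
\]
The $k_j$ are bounded and $G$ is compact on $L^s$, so we may assume that
$\phi_j\to\phi$ almost everywhere. Let $a=\|\phi\|_s^s$. By the Brezis--Lieb
lemma \cite{BL}, $\|\phi_j-\phi\|_s^s\to1-a$. Applying \eqref{null} to
$G(\phi_j-\phi)$, we find
\[
\lambda^{-1}\leq\lambda^{-1}a^{\frac2s}+\Lambda^{-1}(1-a)^{\frac2s}.
\]
Since $\lambda<\Lambda$ and $2/s>1$, this forces $a=1$. So $\phi$ is a
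maximizer, and $\psi=|\phi|^{s-2}\phi=\lambda G\phi+k$, with $k\in\ker D$,
solves \eqref{sy}.

For the regularity, write $\lambda|\psi|^{2/(n-1)}=U_1+U_2$ with $U_2$ bounded
and $\|U_1\|_n$ small. Then $1-GU_1$ is invertible on $L^{s'}$ and on $L^t$,
for a fixed $t$ slightly larger than $s'$. As
$(1-GU_1)\psi=GU_2\psi+k\in L^t$, we get $\psi\in L^t$. The usual bootstrap
concludes the proof.
\hfill$\square$\\

We now introduce the endomorphism which governs the local problem. In an
orthonormal frame, put $\Omega_{lm}=\frac12W_{lmij}\,e^i\wedge e^j$. The
Pontryagin forms can be computed from the Weyl tensor \cite{Av}, and the first
one is
\[
p_1=\frac1{8\pi^2}\,\Omega_{lm}\wedge\Omega_{lm}.
\]

\begin{definition}
The Aubin operator at $q\in M$ is the Hermitian endomorphism
\[
\W_q=|W(q)|^2-48\pi^2\,p_1(q)\cdot
\]
of the space of spinors at $q$. If $\pa M=\emptyset$, every point is called
admissible. Otherwise, a point is admissible if it lies on $\pa M$ and the
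trace-free second fundamental form vanishes there together with its first
derivatives.
\end{definition}

Admissibility is conformally invariant, and $\W_q$ is multiplied by
$u(q)^{-4}$ when $g$ is replaced by $u^2g$. A $2$-form satisfies
$\Omega\cdot\Omega=\Omega\wedge\Omega-|\Omega|^2$ in the Clifford algebra.
Therefore, for a unit spinor $\chi$,
\begin{equation}\label{wchi}
\<\W_q\chi,\chi\>=6\sum_{l,m}|\Omega_{lm}\cdot\chi|^2-2|W|^2 .
\end{equation}

\begin{lemma}\label{lem:coord}
Let $q$ be admissible. After a conformal change of $g$ which is trivial at $q$,
there are coordinates centered at $q$ in which $\det g=1$ and
\begin{equation}\label{b}
b:=g^{-\frac12}=\mathrm{Id}+B+O(r^3),\qquad
B_{ij}=\tfrac16W_{ikjl}(q)\,x^kx^l .
\end{equation}
If $q\in\pa M$, we may assume in addition that:
\begin{enumerate}
\item $M$ is given by $x^n\geq0$, and $g_{an}=0$ along $\pa M$ for $a<n$;
\item $W(q)$ is invariant under the reflection $x\mapsto\bar x$.
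\end{enumerate}
In this case every eigenvalue of $\W_q$ has an eigenvector in $V_q$.
\end{lemma}

{\it Proof:}
In the closed case, multiply $g$ by $\exp(S_{ij}x^ix^j)$, where $S$ is the
Schouten tensor at $q$. This makes the Ricci tensor vanish at $q$. Then take
normal coordinates and divide the metric by $(\det g)^{1/n}=1+O(r^3)$.

If $q\in\pa M$, first make the boundary minimal by a conformal change. Its
second fundamental form is then $O(r^2)$. In Fermi coordinates, (1) holds and
the $2$-jet of $g$ at $q$ is invariant under the reflection. This gives (2),
and shows that the conformal factor above is even. The $2$-jet is brought to
its normal form by a change of coordinates $x\mapsto x+C(x)$, where $C$ is the
cubic Taylor term of the exponential map. This change commutes with the
reflection, so it preserves (1). We then normalize the determinant as before.

By (2), $\W_q$ commutes with $\nu\cdot\Ga$. It also commutes with $\Ga$, which
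exchanges $V_q$ and $V_q^\perp$. This proves the last assertion.
\hfill$\square$

\subsection{Application: A spinorial version of Aubin's theorem}

The main result of this section is the following.

\begin{theorem}\label{thm:local}
Let $(M^n,g)$ be a compact spin manifold, with or without boundary. Assume that
$n\geq6$, or that $n=5$ and $D$ is invertible. If $\W_q$ has a negative
eigenvalue at some admissible point $q$, then
\[
\lmin^+<\Lambda\qquad\text{and}\qquad\lmin^-<\Lambda,
\]
and \eqref{sy} has a minimizing solution for each sign.
\end{theorem}

The theorem is a consequence of the following expansion.

\begin{proposition}\label{prop:exp}
Assume that $n\geq6$, or that $n=5$ and $D$ is invertible. Let $q$ be
admissible, and let $\chi$ be a unit spinor at $q$, with $\chi\in V_q$ if
$q\in\pa M$. Then there are spinors $\Psi_\eps$, satisfying the boundary
condition and $(D\Psi_\eps,\Psi_\eps)>0$, such that
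\begin{equation}\label{exp}
\J(\Psi_\eps)\leq\Lambda\Big(1+\frac{\<\W_q\chi,\chi\>}{48\,n(n-2)(n-4)}\,\eps^4
+o(\eps^4)\Big)
\end{equation}
as $\eps\to0$.
\end{proposition}

{\it Proof:}
We use the metric and the coordinates of Lemma~\ref{lem:coord}, and we
trivialize the spinor bundle with the orthonormal frame $e_i=b_{ij}\pa_j$. Then
Clifford multiplication by $e_i$ is a constant matrix $\gamma_i$, $\Ga$ is
constant, and $e_n=\nu$ along the boundary. Forms on $\R^n$ act on spinors
through the $\gamma_i$. Integrals are taken over $\R^n$ or $\R^n_+$, according
to the case.

We have
$D=\gamma_ie_i+\frac14g(\nabla_{e_i}e_j,e_k)\gamma_i\gamma_j\gamma_k$. The
terms with a repeated index add up to $\frac12\mathrm{div}(e_i)\gamma_i$. The
others only involve $g([e_i,e_j],e_k)$. As in \cite{AGHM}, this gives
\begin{equation}\label{dirac}
D=b_{ij}\gamma_i\pa_j+\tfrac12(\pa_jb_{ij})\gamma_i+\Theta\cdot,\qquad
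\Theta=\tfrac14\big(e_i(b)\,b^{-1}\big)_{jk}\,dx^i\wedge dx^j\wedge dx^k .
\end{equation}
Since $e_i(b)$ is symmetric, $b^{-1}$ can be replaced by $b^{-1}-\mathrm{Id}$
in $\Theta$. With the $1$-forms $B_l=B_{lj}dx^j$, we obtain
\[
\Theta=\Theta_3+O(r^4),\qquad\Theta_3=-\tfrac14\,dB_l\wedge B_l .
\]

\smallskip
{\it Step 1: the test spinor.} Let
\[
v=\frac{\eps}{\eps^2+r^2},\qquad
f=\frac{\eps^{\frac{n-1}2}}{(\eps^2+r^2)^{\frac n2}},\qquad
\psi=f\,(\eps-x\cdot)\chi .
\]
Then $|\psi|^2=v^{n-1}$, $\eps f^2=v^n$ and $D_\xi\psi=nv\psi$. If $q\in\pa M$,
the spinor $\psi$ satisfies the boundary condition, because $\nu\cdot\Ga$
commutes with tangent vectors. The number $I=\int v^ndx$ does not depend on
$\eps$, and $\Lambda=nI^{1/n}$. From $v\leq\eps r^{-2}$ and $v\leq r^{-1}$, we
get
\begin{equation}\label{interp}
v^a\leq\eps^{c}\,r^{-a-c}\qquad\text{for }0\leq c\leq a .
\end{equation}

Fix a radial cut-off function $\eta$, supported in the chart and equal to $1$
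near $0$. Define $\phi$ and $\Rem$ by
\[
\phi=\eta\,nv\psi,\qquad D(\eta\psi)=\phi+\Rem .
\]
As $|v\psi|^s=v^n$, we have
\begin{equation}\label{main}
\|\phi\|_s^s=n^sI+O(\eps^n),\qquad(\phi,\eta\psi)=nI+O(\eps^n).
\end{equation}
The matrix $B$ is symmetric, trace-free and divergence-free, and $Bx=0$.
Moreover $\pa_j\psi$ is the sum of $-f\gamma_j\chi$ and of $x^j$ times a spinor
independent of $j$. Hence $B_{ij}\gamma_i\pa_j\psi=0$, and $B$ does not
contribute to the first two terms of \eqref{dirac}. Since
$|\nabla\psi|\leq C|\psi|/r$, it follows that
\begin{equation}\label{rem}
|\Rem|\leq Cr^2v^{\frac{n-1}2}.
\end{equation}

\smallskip
{\it Step 2: the quantity $X=(\Rem,\eta\psi)$.} Vectors act by skew-Hermitian
matrices, so $\Re\<Y\cdot\psi,\psi\>=0$ for every vector $Y$. As $b$ is
symmetric,
\[
b_{ij}\Re\<\gamma_i\pa_j\psi,\psi\>
=-f^2\,b_{ij}\Re\<\gamma_i\gamma_j\chi,(\eps-x\cdot)\chi\>=v^n\tr b .
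\]
In the Clifford algebra,
\[
(\eps+x)\cdot\Theta\cdot(\eps-x)
=2\eps\,x\wedge\Theta+(\eps^2\Theta-x\cdot\Theta\cdot x).
\]
Therefore $X=X_0+X_1$, where
\begin{align*}
X_0&=\int\eta^2v^n\big(\tr b-n+2\<(x\wedge\Theta)\cdot\chi,\chi\>\big)dx,\\
X_1&=\int\eta^2f^2\,\big\<(\eps^2\Theta-x\cdot\Theta\cdot x)\cdot\chi,\chi\big\>dx .
\end{align*}
Since $\det b=1$, we have $\tr b-n=\frac12|B|^2+O(r^5)$.

Let us replace $\tr b-n$ by $\frac12|B|^2$ and $\Theta$ by $\Theta_3$. By
\eqref{interp} with $c=\frac92$, this changes $X_0$ by $O(\eps^{9/2})$ if
$n\geq5$, and it changes $X_1$ by $O(\eps^{9/2})$ if $n\geq6$. In the boundary
case, the new integrands are invariant under $x\mapsto\bar x$. This follows
from Lemma~\ref{lem:coord}(2) and $\nu\cdot\Ga\chi=\chi$. So, in both cases, we
may average them over whole spheres centered at $0$. The new integrand of
$X_1$ is odd in $x$, hence
\begin{equation}\label{x1}
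X_1=O(\eps^{9/2})\qquad\text{if }n\geq6 .
\end{equation}

\smallskip
{\it Step 3: the spherical averages.} The mean value of $x^ax^bx^cx^d$ on the
sphere of radius $r$ is
$c_r(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$,
with $c_r=\frac{r^4}{n(n+2)}$. The Bianchi identity gives
$W_{ikjl}W_{iljk}=\frac12|W|^2$. Hence the mean value of $\frac12|B|^2$ is
\[
\frac1{72}\cdot\frac32\,c_r|W|^2=\frac{c_r}{48}|W|^2 .
\]

Next put $\Omega_l=x^m\Omega_{lm}$, where $\Omega_{lm}$ is evaluated at $q$.
The Bianchi identity reads $dx^m\wedge\Omega_{lm}=0$, so $\Omega_l$ is closed.
We have $B_l=-\frac16x\ip\Omega_l$, and Cartan's formula gives
$dB_l=-\frac12\Omega_l$. Thus
\[
\Theta_3=-\frac1{96}\,x\ip(\Omega_l\wedge\Omega_l)
=-\frac1{96}\,x^mx^a\;x\ip Q_{ma},\qquad Q_{ma}:=\Omega_{lm}\wedge\Omega_{la}.
\]
The $4$-forms $Q_{ma}$ are symmetric in $m$ and $a$, and $Q_{mm}=8\pi^2p_1$.
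Since $W$ is trace-free, $\pa_a\ip\Omega_{la}=0$. Contracting the Bianchi
identity with $\pa_a$ gives $dx^m\wedge(\pa_a\ip\Omega_{lm})=\Omega_{la}$.
These two relations imply
\[
dx^m\wedge(\pa_a\ip Q_{ma})=\Omega_{la}\wedge\Omega_{la}=8\pi^2p_1 .
\]
Also $dx^c\wedge(\pa_c\ip Q)=4Q$ for every $4$-form $Q$. So the mean value of
$2\,x\wedge\Theta_3$ is
\[
-\frac{c_r}{48}\,(4+2)\,8\pi^2p_1=-\frac{c_r}{48}\,48\pi^2p_1 .
\]
Finally, for $n\geq5$, a computation of Beta integrals gives
\[
\int r^4v^ndx=\frac{n(n+2)}{(n-2)(n-4)}\,I\eps^4 .
\]
We conclude that
\begin{equation}\label{x0}
\frac{X_0}{nI}=\frac{\<\W_q\chi,\chi\>}{48\,n(n-2)(n-4)}\,\eps^4+O(\eps^{9/2}).
\end{equation}

\smallskip
{\it Step 4: the case $n\geq6$.} We take $\Psi_\eps=\eta\psi$. By \eqref{rem}
and \eqref{interp} with $c=\frac52$, we have
$|\Rem|\leq C\eps^{5/2}r^{-n/2}$. Since $\frac{12}7\leq s<2$, this gives
$\|\Rem\|_s^s=O(\eps^{30/7})=o(\eps^4)$. For $1<s\leq2$,
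\[
0\leq|\phi+\Rem|^s-|\phi|^s-s|\phi|^{s-2}\Re\<\phi,\Rem\>\leq C|\Rem|^s ,
\]
and here $|\phi|^{s-2}\phi=(n\eta)^{s-1}\psi$. Where $\eta<1$, we have
$|\psi||\Rem|=O(\eps^{n-1})$. Using \eqref{main}, we obtain
\[
\|D\Psi_\eps\|_s^s=n^sI\Big(1+s\frac X{nI}+o(\eps^4)\Big),\qquad
(D\Psi_\eps,\Psi_\eps)=nI\Big(1+\frac X{nI}+o(\eps^4)\Big).
\]
Hence $\J(\Psi_\eps)=\Lambda\big(1+\frac X{nI}+o(\eps^4)\big)$. By \eqref{x1}
and \eqref{x0}, this is \eqref{exp}, with equality.

\smallskip
{\it Step 5: the case $n=5$.} Now $D$ is invertible, and we use the spinor
$G\phi=\eta\psi-G\Rem$. By \eqref{main},
\begin{equation}\label{five}
(G\phi,\phi)=nI-X_0-X_1+(G\Rem,\Rem)+O(\eps^5).
\end{equation}
There is a parallel real-linear isometry $j$ of the spinor bundle which
anticommutes with vectors and preserves the boundary condition. If
$\pa M=\emptyset$, it is the quaternionic structure of $\Sigma M$ (see
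\cite{Fr}). Otherwise it is $j(\psi_1,\psi_2)=(\psi_2,-\psi_1)$. Let us replace
$\chi$ by $j\chi$. This does not affect $\|\phi\|_s$ or $X_0$, and it changes
the sign of $X_1$, which involves an odd element of the Clifford algebra.

By \eqref{rem} and dominated convergence, $\eps^{-2}\Rem$ converges in $L^s$
to the spinor $\Rem_\chi$ given, away from $0$, by
$-D(\eta\,r^{-5}x\cdot\chi)$. We have $\Rem_{j\chi}=j\Rem_\chi$ and $Gj=-jG$.
So the two values of $(G\Rem,\Rem)$ add up to $o(\eps^4)$. Adding the two
identities \eqref{five}, we see that
\[
(G\phi,\phi)\geq nI-X_0+o(\eps^4)
\]
for one of the choices $\chi$ and $j\chi$. With this choice, \eqref{main} and
\eqref{x0} show that $\Psi_\eps=G\phi$ satisfies \eqref{exp}.
\hfill$\square$\\

{\it Proof of Theorem~\ref{thm:local}:}
Let $\chi$ be a unit eigenvector of $\W_q$ for a negative eigenvalue. In the
boundary case we take it in $V_q$, by Lemma~\ref{lem:coord}. Then \eqref{var}
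and \eqref{exp} give $\lmin^+<\Lambda$. Changing the sign of Clifford
multiplication does not change $\W_q$, so $\lmin^-<\Lambda$ as well. The
solutions are given by Proposition~\ref{prop:exist}.
\hfill$\square$

\begin{remark}\label{rem:sign}
For $n\geq6$, \eqref{exp} is an equality, so the constant $48\pi^2$ cannot be
improved with these test spinors. If $p_1(q)=0$ and $W(q)\neq0$, the
coefficient of $\eps^4$ is positive for every $\chi$. This happens, for
instance, on a product of two round spheres of dimensions at least two. In
contrast with the scalar problem, a non-zero Weyl tensor is not enough to
lower the energy of a concentrating Killing spinor.
\end{remark}

We now give classes of manifolds to which the theorem applies.

\begin{corollary}\label{cor:examples}
Let $(M^n,g)$ be a closed spin manifold with $n\geq6$. Then \eqref{strict}
holds and \eqref{sy} is solvable, for both signs, in each of the following
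cases.
\begin{enumerate}
\item Some connected open set which is not locally conformally flat carries a
non-zero twistor spinor. This includes every non-flat manifold whose universal
cover has a non-zero parallel spinor.
\item Some open set is isometric to an open set of a complex or quaternionic
space form of non-zero curvature.
\item There is a closed oriented submanifold $Y^4\subset M$ such that
\[
48\pi^2\,\big|\<p_1(M),[Y]\>\big|>\int_Y|W|^2 .
\]
\item The metric $g$ belongs to a certain $C^2$-open and $C^1$-dense set of
metrics on $M$.
\end{enumerate}
The same conclusion holds under the chiral bag condition on $N\times[0,1]$, if
$N$ is closed, non-flat, of dimension at least five, and carries a non-zero
parallel spinor.
\end{corollary}

{\it Proof:}
(1) A twistor spinor has isolated zeros and is annihilated by the forms
$\Omega_{lm}$ \cite{BFGK}. At a point where neither this spinor nor $W$
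vanishes, \eqref{wchi} shows that $\W$ has the eigenvalue $-2|W|^2$. A metric
with a parallel spinor is Ricci-flat, so $W\not\equiv0$ unless it is flat. The
assertion on $N\times[0,1]$ follows in the same way, since its boundary is
totally geodesic.

(2) Let $\kappa_a$ be the eigenvalues of the curvature operator, and let
$\sigma_a$ be an orthonormal basis of eigenforms. For an Einstein metric,
\[
4\pi^2p_1=\sum\kappa_a^2\,\sigma_a\wedge\sigma_a,\qquad
\frac{|W|^2}4=\sum\kappa_a^2-\binom n2^{-1}\Big(\sum\kappa_a\Big)^2 ,
\]
and $\sum\kappa_a\,\sigma_a\wedge\sigma_a=0$ by the Bianchi identity. These
formulas do not depend on the sign of the curvature.

On $\mathbb{CP}^m$ with K\"ahler form $\omega$, the non-zero eigenvalues are
$2m+2$ on $\omega$ and $2$ on $\mathfrak{su}(m)$. Hence
\[
48\pi^2p_1=48(m+1)\,\omega\wedge\omega,\qquad
|W|^2=48(m^2-1)\frac m{2m-1}.
\]
The eigenvalues of $\omega\wedge\omega$ on spinors are $m-(m-2l)^2$, for
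$0\leq l\leq m$. One of them is at least $m-1$, so $\W$ has a negative
eigenvalue.

On $\mathbb{HP}^k$, the non-zero eigenvalues are $4k$ on $\mathfrak{sp}(1)$ and
$4$ on $\mathfrak{sp}(k)$. There is a unit spinor $\chi$ annihilated by
$\mathfrak{sp}(1)$, namely a tensor product of $k$ half-spinors of $\R^4$. It
satisfies $(\sigma\wedge\sigma)\cdot\chi=\chi$ for each unit
$\sigma\in\mathfrak{sp}(1)$. Hence
\[
48\pi^2p_1\cdot\chi=576k(k-1)\chi,\qquad|W|^2=576k(k-1)\frac{2k+1}{4k-1},
\]
and $\<\W\chi,\chi\><0$ for $k\geq2$.

(3) At some point there are orthonormal vectors with
$48\pi^2p_1(e_1,\dots,e_4)>|W|^2$. On the $(+1)$-eigenspace of
$e_1\cdot e_2\cdot e_3\cdot e_4$, the mean value of $\<p_1\cdot\chi,\chi\>$ over
unit spinors is $p_1(e_1,\dots,e_4)$. So $\W$ has a negative eigenvalue.

(4) The hypothesis of Theorem~\ref{thm:local} is $C^2$-open. Let $W^0$ be the
curvature tensor of $K3\times\R^{n-4}$ at a non-flat point, for a Ricci-flat
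metric on $K3$. In normal coordinates at a point with curvature tensor $R$, add
$\frac13\eta(x/\delta)(R-W^0)_{ikjl}x^kx^l$ to $g_{ij}$. This perturbation is
$O(\delta)$ in $C^1$. The new curvature tensor at the center is $W^0$, which
satisfies the hypothesis by \eqref{wchi}.
\hfill$\square$

\section{The chiral Green function}\label{sec:mass}

In this section $n\geq4$ is even, $\pa M\neq\emptyset$, and $D$ is invertible
under the chiral bag condition. We also assume Raulot's flatness hypothesis
\cite{R07} at every boundary point:
\begin{equation}\tag{F}
\parbox{0.8\textwidth}{each point of $\pa M$ has a neighbourhood which is
conformally diffeomorphic to an open subset of $\R^n_+$.}
\end{equation}
No condition is imposed on the metric away from the boundary.

\subsection{Definitions and first properties}

Let $G(x,y)$ be the Schwartz kernel of $G=D^{-1}$. The corresponding kernels on
$\R^n$ and on $\R^n_+$ are
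\[
G_0(x-y)=-\frac1{\omega_{n-1}}\frac{x-y}{|x-y|^n}\cdot\qquad\text{and}\qquad
G_+(x,y)=G_0(x-y)+G_0(x-\bar y)\,\nu\cdot\Ga .
\]
Indeed, $G_+(x,y)=(1+\nu\cdot\Ga)G_0(x-y)$ when $x$ is on the boundary.

Consider a boundary chart in which $g=u^2\xi$. By conformal covariance,
\begin{equation}\label{kernel}
G(x,y)=u(x)^{-\frac{n-1}2}\big(G_+(x,y)+h(x,y)\big)u(y)^{-\frac{n-1}2}.
\end{equation}
The remainder $h$ is smooth up to the boundary in both variables. To see this,
make $u=1$ by a conformal change, and take a cut-off function $\eta$ equal to
$1$ near the points considered. Then
$h(\cdot,y)=-G\big(\nabla\eta\cdot G_+(\cdot,y)\big)$ near these points, and
the argument of $G$ is smooth in both variables. This formula also shows that
$h(q,q)$ has its range in $V_q$ for $q\in\pa M$. Since
$G_+(x,q)=G_0(x-q)(1+\nu\cdot\Ga)$, it shows that $h(q,q)$ vanishes on
$V_q^\perp$.

\begin{definition}[{\cite{R07}}]
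The chiral mass operator at $q\in\pa M$ is the endomorphism
\[
\mchi(q)=u(q)^{1-n}h(q,q):V_q\longrightarrow V_q .
\]
\end{definition}

At an interior point $x$ of the chart, the constant term of $G$ is the mass
endomorphism of \cite{AHM}:
\[
\mathrm m(x)=u(x)^{1-n}\big(G_0(x-\bar x)\,\nu\cdot\Ga+h(x,x)\big).
\]
We associate with it the vector field
\[
Z=\tr(e_i\cdot\Ga\,\mathrm m)\,e_i .
\]
The first term of $\mathrm m$ blows up at the boundary. However, $x-\bar x$ is
a multiple of $\nu$, so this term is a multiple of $\Ga$ and does not
contribute to $Z$. Hence $Z$ extends smoothly to the boundary, and
\begin{equation}\label{flux}
g(Z,\nu)=\tr\mchi\qquad\text{along }\pa M .
\end{equation}

Let $(\varphi_a)$ be an orthonormal basis of eigenspinors of $D$, with
eigenvalues $\lambda_a$. Let $k_t$ be the kernel of $e^{-tD^2}$. For $t>0$,
define
\[
Z_t=\sum_a\lambda_a^{-1}e^{-t\lambda_a^2}\,
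\<e_i\cdot\Ga\varphi_a,\varphi_a\>\,e_i .
\]
The endomorphisms $e_i\cdot\Ga$ are Hermitian, and $\Ga$ anticommutes with $D$.
So the divergence of $\<e_i\cdot\Ga\varphi,\varphi\>e_i$ is
$-2\Re\<\Ga D\varphi,\varphi\>$, and
\begin{equation}\label{div}
\mathrm{div}\,Z_t=-2\tr\big(\Ga\,k_t(x,x)\big).
\end{equation}
By finite propagation speed, the boundary does not affect the small-time
expansion of $k_t$ near an interior point. Moreover $k_t(\cdot,x)$ is
$O(t^\infty)$ in $L^2$ outside any neighbourhood of an interior point $x$.

\begin{lemma}\label{lem:heat}
In the interior of a chart as above, $Z_t\to Z$ locally uniformly as $t\to0$.
In particular $Z$ and $\tr\mchi$ do not depend on the chart.
\end{lemma}

{\it Proof:}
The components of $Z_t(x)$ are the traces of $e_i\cdot\Ga$ against
\[
\int_MG(x,y)\,k_t(y,x)\,dv(y).
\]
Fix $x$, and dilate the coordinates so that $x=0$ and $u(0)=1$. With a cut-off
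function $\eta$ equal to $1$ near $0$, write $G(0,y)$ as the sum of
$\eta(y)G_0(-y)u(y)^{-\frac{n-1}2}$ and of a smooth term. The contribution of
the smooth term tends to $\mathrm m(x)$.

In the other term, we insert the expansion of the heat kernel
\cite[Chapter~2]{BGV}, substitute $y=\sqrt t\,z$, and expand in Taylor series.
This gives
\[
\sum_{l=0}^{n-1}t^{\frac{l-n+1}2}A_l+O(t^{\frac12}),
\]
locally uniformly in $x$. Here $A_l$ is a universal polynomial in the
derivatives of $u$ at $0$, with values in the Clifford algebra, and each of its
monomials contains $l$ derivatives in total. The construction is equivariant
under $\mathrm O(n)$, which acts on the coordinates and by automorphisms on the
Clifford algebra.

The trace of $\gamma_i\Ga A_l$ only depends on the coefficient $c$ of
$\prod_{a\neq i}\gamma_a$ in $A_l$. By equivariance, $c$ is odd under each
reflection $x^a\mapsto-x^a$ with $a\neq i$. It also changes sign when two such
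coordinates are exchanged. Since $l\leq n-1$, the first property shows that
each monomial of $c$ contains each derivative $\pa_a$, $a\neq i$, exactly once,
and no other derivative.

Such a monomial is fixed by a transposition. Indeed, either one of its factors
carries two derivatives, which we exchange, or it is $\prod_{a\neq i}\pa_au$.
By the second property, $c=0$. So the $A_l$ do not contribute to $Z_t$.
\hfill$\square$

\subsection{Application: The total chiral mass}

We write $\widehat A(g)$ for the component of degree $n$ of the
$\widehat A$-form.

\begin{theorem}\label{thm:mass}
Let $(M^n,g)$ be a compact spin manifold of even dimension $n\geq4$ with
non-empty boundary. Assume that {\rm(F)} holds and that $D$ is invertible under
the chiral bag condition. Then
\begin{equation}\label{total}
\int_{\pa M}\tr\mchi\,ds=2\int_M\widehat A(g).
\end{equation}
If $\pm\int_M\widehat A(g)>0$, then $\lmin^\pm<\Lambda$, and \eqref{sy} with
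this sign has a minimizing solution.
\end{theorem}

{\it Proof:}
By (F), a collar of $\pa M$ is covered by conformal charts. The form
$\widehat A(g)$ vanishes on this collar, because $W$ does. Let $\zeta$ be a
smooth function, equal to $0$ near $\pa M$ and to $1$ outside a compact subset
of the collar. By \eqref{div},
\[
\int_Mg(Z_t,\nabla\zeta)\,dv=2\int_M\zeta\,\tr\big(\Ga\,k_t(x,x)\big)\,dv .
\]
Let $t\to0$. We apply Lemma~\ref{lem:heat} on the left and the local index
theorem \cite[Chapter~4]{BGV} on the right, and obtain
\[
\int_Mg(Z,\nabla\zeta)\,dv=2\int_M\widehat A(g).
\]
Now take for $\zeta$ a function of the distance to $\pa M$, which increases
from $0$ to $1$ in a thinner and thinner layer. The left side tends to
$\int_{\pa M}g(Z,\nu)\,ds$, and \eqref{flux} gives \eqref{total}.

Assume that $\int_M\widehat A(g)>0$. Then there are $q\in\pa M$ and a unit
spinor $\chi\in V_q$ with $\Re\<\mchi(q)\chi,\chi\>>0$. The strict inequality
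now follows as in \cite{AHM,R07}, and we give the short argument. We may assume
that $g=\xi$ near $q=0$. Take $\psi$ and $\phi=\eta\,nv\psi$ as in Step~1 of
the proof of Proposition~\ref{prop:exp}.

On $\R^n_+$ we have $G_+(nv\psi)=\psi$. The difference $\rho=nv\psi-\phi$
satisfies $(\rho,\psi)=O(\eps^n)$ and $\|\rho\|_s^2=O(\eps^{n+1})$. Hence
$(G_+\phi,\phi)=nI+O(\eps^n)$.

As $\eps\to0$, the spinor $\eps^{-\frac{n-1}2}\phi$ is bounded in $L^1$ and
converges to the point mass $(\alpha\chi-\beta\,\nu\cdot\chi)\delta_q$, for
some constants $\alpha,\beta>0$. Since $\nu\cdot\chi\in V_q^\perp$,
\eqref{kernel} gives
\[
(G\phi,\phi)=nI+\alpha^2\eps^{n-1}\Re\<\mchi(q)\chi,\chi\>+o(\eps^{n-1}).
\]
With \eqref{main}, this shows that $\J(G\phi)<\Lambda$ for small $\eps$.

Changing the signs of Clifford multiplication and of $\Ga$ changes the sign of
$\mchi$. This gives the case of $\lmin^-$. The solution is given by
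Proposition~\ref{prop:exist}.
\hfill$\square$\\

The right side of \eqref{total} is determined, modulo $2$, by the boundary
alone. Let $\eta_{\pa M}$ and $h_{\pa M}$ be the eta invariant and the
dimension of the kernel of the intrinsic Dirac operator of $\pa M$.

\begin{corollary}\label{cor:eta}
Under the hypotheses of Theorem~\ref{thm:mass}, assume that
$\eta_{\pa M}+h_{\pa M}$ is not an even integer. Then the chiral mass operator
is not identically zero, the chiral bag invariant is strictly smaller than that
of the hemisphere, and \eqref{sy} is solvable for at least one sign.
\end{corollary}

{\it Proof:}
By (F) the boundary is umbilic. We make it totally geodesic by a conformal
change which is trivial on $\pa M$. This does not affect $\widehat A(g)$. Along
$\pa M$, the Levi-Civita connection then coincides with that of a metric which
is a product near the boundary. The transgression term between the two
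vanishes, so they have the same integral of $\widehat A$. By the
Atiyah--Patodi--Singer theorem \cite{APS},
\[
\int_M\widehat A(g)\equiv\frac{\eta_{\pa M}+h_{\pa M}}2\pmod{\mathbb Z}.
\]
So this integral is not zero, and Theorem~\ref{thm:mass} applies.
\hfill$\square$\\

For example, the round $\mathbb{RP}^{4k-1}$ has $h=0$ and $\eta=\pm2^{-2k}$ for
its two spin structures \cite{Ba}. Corollary~\ref{cor:eta} therefore applies to
every spin manifold with this boundary, and to every metric which is
conformally a product near it and for which $D$ is invertible.

Such metrics exist. The disc bundle of $\mathcal O(2)$ over
$\mathbb{CP}^{2k-1}$ is spin and has boundary $\mathbb{RP}^{4k-1}$. Equip it
with the metric $dt^2+a(t)^2\theta^2+g_{\mathrm{FS}}$, where
$\theta^2+g_{\mathrm{FS}}$ is the round metric. We choose $a$ concave and odd
at $0$, with $a'(0)=2$ and $a=1$ near the boundary. The scalar curvature is
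then positive, so $D$ is invertible \cite{HMR}.

More generally, $D$ is invertible whenever the Yamabe invariant of $M$ is
positive \cite{R06}. If in addition (F) holds and
$\int_M\widehat A(g)\neq0$, Theorem~\ref{thm:mass} and the Hijazi inequality
give Escobar's strict inequality without the positive mass theorem. This is the
spinorial proof proposed in \cite{R07}, with the hypothesis on the chiral mass
operator now verified.

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the
boundary for solutions of elliptic partial differential equations satisfying
general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{A03} B. Ammann, \emph{A spin-conformal lower bound of the first
positive Dirac eigenvalue}, Differential Geom. Appl. 18 (2003), 21--32.

\bibitem{A09} B. Ammann, \emph{The smallest Dirac eigenvalue in a
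spin-conformal class and cmc immersions}, Comm. Anal. Geom. 17 (2009),
429--479.

\bibitem{ADHH} B. Ammann, M. Dahl, A. Hermann and E. Humbert, \emph{Mass
endomorphism, surgery and perturbations}, Ann. Inst. Fourier 64 (2014),
467--487.

\bibitem{AGHM} B. Ammann, J.-F. Grosjean, E. Humbert and B. Morel, \emph{A
spinorial analogue of Aubin's inequality}, Math. Z. 260 (2008), 127--151.

\bibitem{AHM} B. Ammann, E. Humbert and B. Morel, \emph{Mass endomorphism and
spinorial Yamabe type problems on conformally flat manifolds}, Comm. Anal.
Geom. 14 (2006), 163--182.

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral
asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. 77
(1975), 43--69.

\bibitem{Au} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et
probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. 55
(1976), 269--296.

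\bibitem{Av} A. Avez, \emph{Characteristic classes and Weyl tensor:
applications to general relativity}, Proc. Nat. Acad. Sci. U.S.A. 66 (1970),
265--268.

\bibitem{Ba} C. B\"ar, \emph{Dependence of the Dirac spectrum on the spin
structure}, S\'emin. Congr. 4, Soc. Math. France, 2000, 17--33.

\bibitem{BFGK} H. Baum, T. Friedrich, R. Grunewald and I. Kath,
\emph{Twistors and Killing spinors on Riemannian manifolds}, Teubner, 1991.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and
Dirac operators}, Springer, 1992.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise
convergence of functions and convergence of functionals}, Proc. Amer. Math.
Soc. 88 (1983), 486--490.

\bibitem{DS} R. Delbourgo and A. Salam, \emph{The gravitational correction to
PCAC}, Phys. Lett. B 40 (1972), 381--382.

\bibitem{Es} J. F. Escobar, \emph{The Yamabe problem on manifolds with
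boundary}, J. Differential Geom. 35 (1992), 21--84.

\bibitem{Fr} T. Friedrich, \emph{Dirac operators in Riemannian geometry}, Amer.
Math. Soc., 2000.

\bibitem{Hi} O. Hijazi, \emph{Premi\`ere valeur propre de l'op\'erateur de
Dirac et nombre de Yamabe}, C. R. Acad. Sci. Paris S\'er. I 313 (1991),
865--868.

\bibitem{HMR} O. Hijazi, S. Montiel and A. Rold\'an, \emph{Eigenvalue boundary
problems for the Dirac operator}, Comm. Math. Phys. 231 (2002), 375--390.

\bibitem{IX} T. Isobe and T. Xu, \emph{Solutions of spinorial Yamabe-type
problems on $S^m$: perturbations and applications}, arXiv:2304.02807.

\bibitem{R06} S. Raulot, \emph{The Hijazi inequality on manifolds with
boundary}, J. Geom. Phys. 56 (2006), 2189--2202.

\bibitem{R07} S. Raulot, \emph{Green functions for the Dirac operator under
local boundary conditions and applications}, arXiv:math/0703197.

\bibitem{R09a} S. Raulot, \emph{On a spin conformal invariant on manifolds with
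boundary}, Math. Z. 261 (2009), 321--349.

\bibitem{R09b} S. Raulot, \emph{A Sobolev-like inequality for the Dirac
operator}, J. Funct. Anal. 256 (2009), 1588--1617.

\bibitem{Sc} R. Schoen, \emph{Conformal deformation of a Riemannian metric to
constant scalar curvature}, J. Differential Geom. 20 (1984), 479--495.

\bibitem{SX} Y. Sire and T. Xu, \emph{On the B\"ar--Hijazi--Lott invariant for
the Dirac operator and a spinorial proof of the Yamabe problem}, preprint.

\bibitem{Tr} E. Tr\'ebuchon, \emph{On an iterative scheme for the spinorial
Yamabe equation on manifolds with boundary}, arXiv:2506.18546.

\bibitem{WX} J. Wei and T. Xu, \emph{Noncompactness and a sharp dimension
threshold for the spinorial Yamabe equation}, arXiv:2611.38828.

\end{thebibliography}

\end{document}
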